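# Complementarity and Robustness in AI Supply Chain Regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator of an AI supply chain can promote price competition, promote quality competition, or subsidize compute. Qian, Mehra, and Liu (2026) compare these policies for two identical downstream firms with quadratic costs and interior prices. They obtain separate cost thresholds for price competition and for subsidies, between which both policies can fail. We close this gap. For any number of firms with arbitrary cost coefficients, including markets where fine-tuning is free, the first dollar of subsidy returns at least $\sqrt{CS/CS_\infty}$ dollars to consumers. Here $CS$ is current consumer surplus and $CS_\infty$ is its value under perfect price competition. Thus, apart from one knife-edge case, either a subsidy or strong price competition is effective. We then allow general fine-tuning technologies. The complementarity can fail under every nonlinear concave learning curve, and each competition policy alone can harm consumers. For identical firms, we characterize exactly the combinations of the two competition policies that benefit consumers under every technology.

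## 1. Introduction

Many AI products are built by firms that adapt another company's foundation model. A policy aimed at these firms changes the prices that the model provider charges them, and a subsidy to the provider reaches consumers only through those prices. Policies must therefore be evaluated along the whole chain.

### 1.1. The AI Supply Chain

Qian, Mehra, and Liu (2026), hereafter QML, model a provider that sells fine-tuning and inference to two competing firms. Their main results, Propositions 1 and 2, depend on a compute cost coefficient $c_F$ and a data preprocessing cost coefficient $c_V$:

- Quality competition always raises consumer surplus.
- Price competition raises it if $c_F+2c_V$ exceeds a threshold $\tilde c$.
- A compute subsidy is cost-effective only if $c_F+2c_V$ is below a threshold $\hat c$.

QML conclude that price competition and subsidies are complementary.

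### 1.2. Motivation and Research Questions

This conclusion is incomplete in two respects. When $\hat c<c_F+2c_V<\tilde c$, both policies fail. Moreover, the analysis requires an interior fine-tuning price, which, as we show, often excludes markets with cheap compute. We therefore ask: *Is there an exact complementarity that holds at all cost levels and for any number of unequal firms?*

A regulator also rarely knows the cost functions or the rate at which data improve a model. This leads to our second question: *Which reforms benefit consumers whatever the technology?*

### 1.3. Key Findings

First, we extend QML's thresholds to $n$ firms and to markets with free fine-tuning (Propositions 1 and 2). We then prove an exact complementarity for firms with arbitrary cost coefficients (Proposition 3). If perfect price competition would harm consumers, a subsidy is cost-effective. The converse holds when preprocessing costs are equal. The first implication does not even need QML's stability condition.

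Second, we find how far these conclusions extend. Quality competition remains beneficial under power-law, logarithmic, and exponential learning curves, but an arbitrarily small cost asymmetry can make it harmful. The complementarity holds across parameters only if the learning curve is linear (Propositions 1 and 5).

Third, we give a necessary and sufficient condition for a competition reform to benefit consumers under every technology (Proposition 6). Such a reform must combine price and quality competition in explicit proportions.

Section 2 reviews related work, Sections 3 and 4 present and solve the model, and Sections 5 and 6 study consumer surplus and profits. Section 7 treats general technologies and Section 8 concludes. Proofs are in the Appendix.

## 2. Literature Review

Our study draws on two streams of research.

### 2.1. AI Regulation

The closest work is QML, from whom we take the game, the demand system, and the policy criteria. Laufer et al. (2024, 2025) study bargaining and safety regulation between a model developer and specialists. Xu et al. (2025) study openness and usage subsidies with a single deployer. The preprint *When Money Cannot Buy Compute* (2026) examines subsidies to developers with limited access to compute. Our focus is instead the link between subsidies and competition among downstream firms.

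### 2.2. Competition and Investment

Banker et al. (1998) and Tsay and Agrawal (2000) analyze linear models of competition in price and in quality or service. Tyagi (1999) examines how a supplier responds to downstream entry. Vives (2008) seeks effects of competition on innovation that are robust to functional form, and Schmutzler (2010) explains why such effects are often ambiguous. In our setting a supplier prices both output and investment, and we obtain an exact condition for robustness.

We borrow several methods. Treating a supplier's prices as instruments for downstream targets is standard in vertical control (Mathewson and Winter 1984). We also use potentials (Monderer and Shapley 1996), increasing differences (Topkis 1978), and an argument in the spirit of interval dominance (Quah and Strulovici 2009).

## 3. Modeling Framework

There is one provider and there are $n\ge2$ firms. A bar denotes an average over firms, and $\bar p_{-i}$ is the average over firm $i$'s rivals.

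### 3.1. Foundation Model Provider

The provider sets an inference price $p_I$ and a fine-tuning price $p_F\ge0$. If firm $i$ uses data volume $V_i\ge0$ and sells $d_i$, the provider earns
$$\pi_M=\sum_i\big[p_Id_i+p_FV_i-C_{F,i}(V_i)\big].$$
We do not restrict the sign of $p_I$, which is positive in equilibrium under Assumption 1 below.

### 3.2. Firms

Firm $i$ has quality $q_i=\alpha+f(V_i)$, where $\alpha\ge0$ and $f$ is the *learning curve*. Its demand is
$$d_i=1-p_i+q_i-\theta_p(p_i-\bar p_{-i})+\theta_q(q_i-\bar q_{-i}),\tag{1}$$
where $\theta_p,\theta_q>0$ measure price and quality competition. As in QML, this linear formula applies at all prices and qualities. The firm earns $(p_i-p_I)d_i-p_FV_i-C_{V,i}(V_i)$.

Sections 4.2–6 concern the *quadratic model*, in which
$$f(V)=V,\qquad C_{F,i}=c_{F,i}V^2,\qquad C_{V,i}=c_{V,i}V^2$$
with positive coefficients. QML study the case of two identical firms.

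Section 7 concerns identical firms with a general *technology* $(f,C_V,C_F)$. These functions are three times continuously differentiable and vanish at zero. We require $f'(0)=1$, $f'>0$, $f''\le0$, $C_V'(0)=0$, and $C_F$ strictly increasing.

Let $\nu=n/(n-1)$. The quadratic representative consumer who generates (1), as in Singh and Vives (1984), has surplus
$$CS=\frac n2\left[\bar d^{\,2}+\frac{\operatorname{Var}(d)}{1+\nu\theta_p}\right].\tag{2}$$

### 3.3. Model Timeline

The provider sets its prices in Stage 0. Firms choose data volumes in Stage 1 and product prices in Stage 2. We study pure-strategy subgame-perfect equilibria.

## 4. Equilibrium Analysis

### 4.1. Downstream Firms' Decisions

Write $A=1+\alpha$, $t=1+\theta_p$, $M=1+1/t$, and
$$\sigma=\frac{t(1+\nu\theta_q)}{2+(1+\nu)\theta_p},\qquad \beta=\frac2t\left(\frac1{nM}+\frac\sigma\nu\right),\qquad B=1+\beta,\qquad s=\max\{1/M,\sigma\}.$$
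The parameter $M$ measures double marginalization, and $\beta d_i$ is firm $i$'s marginal return to quality. Quality competition raises $\beta$. Price competition lowers $M$, $\sigma$, $\beta$, and $\beta/M=2t/[n(t+1)^2]+2\sigma/[\nu(t+1)]$. Since $Ms\ge1$ and $\beta\le2s/t\le Ms$, we have
$$B\le2Ms.\tag{3}$$

**Assumption 1 (Stability).** For every $i$, $\inf_V C_{V,i}''(V)>\beta s$.

In QML's setting, this is the strict form of their condition on reaction functions. Raising $\theta_p$ preserves it. We maintain it everywhere except in Corollary 1.

**Lemma 1 (Equilibrium Decisions of the Firms).** *Given $(p_I,p_F)$, the subgame has a unique equilibrium, characterized by*
$$d_i=t(p_i-p_I)=\bar d+\sigma(q_i-\bar q),\qquad \bar d=(1+\bar q-p_I)/M,\tag{4}$$
$$\beta d_if'(V_i)\le p_F+C_{V,i}'(V_i),\quad\text{with equality if }V_i>0.\tag{5}$$

### 4.2. Foundation Model Provider's Decisions

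In the quadratic model, let $H$ be the harmonic mean of the numbers $2c_{V,i}-\beta\sigma$. Define
$$w_i=\frac{H}{2c_{V,i}-\beta\sigma},\quad h=\beta\sigma+H,\quad \kappa=\frac1n\sum_ic_{F,i}w_i^2,\quad K=\kappa+h,\quad \omega=\frac{\sigma^2\operatorname{Var}(w)}{1+\nu\theta_p}.$$
For identical firms, $K=c_F+2c_V$ and $\omega=0$.

**Lemma 2 (Equilibrium Decisions of the Provider).** *Let*
$$r=\min\left\{\frac{B}{2K},\frac\beta h\right\},\qquad D=M-Br+Kr^2,\qquad CS_\infty=\frac{nA^2}{8}.$$
*Then $0<D<M$. In the unique equilibrium, $\bar d=A/(2D)$, $V_i=w_ir\bar d$, $p_F=(\beta-hr)\bar d$, $p_I>0$, and*
$$\pi_M=\frac{nA^2}{4D},\qquad CS=CS_\infty\frac{1+\omega r^2}{D^2}.\tag{6}$$

With identical firms, fine-tuning is free exactly when $\beta(c_F+c_V)\le c_V$. Otherwise, for $n=2$, Lemma 2 reproduces QML's prices. Since $\beta<1$ whenever $\theta_q\le\theta_p$, falling compute costs eventually carry all such markets outside the range that QML analyze.

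## 5. Consumer Surplus and Policy Implications

### 5.1. Pro-Competitive Policies

Let $\gamma=t^2|\partial\beta/\partial\theta_p|$.

**Proposition 1 (Competition and Consumer Surplus).**

*a. With identical firms, $dCS/d\theta_p<0$ if and only if*
$$c_F<\max\left\{\frac{\gamma B}2-2c_V,\ \frac{c_V}\beta\left(1-\frac{2c_V}\gamma\right)\right\}.$$

*b. With identical firms, $CS$ is strictly increasing in $\theta_q$.*

*c. With unequal preprocessing costs, raising $\theta_q$ can lower $CS$, even when the cost difference is arbitrarily small.*

*d. For any cost coefficients, $CS>CS_\infty/M^2$, and $CS\to CS_\infty$ as $\theta_p\to\infty$.*

The first term in part (a) gives QML's threshold, $\tilde c=\gamma B/2$. The second applies when fine-tuning is free. Part (c) arises because quality competition concentrates fine-tuning in the cheaper firm, which raises the provider's convex compute bill.

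Part (d) identifies the benchmark $CS_\infty$. Under perfect price competition, margins vanish and nobody fine-tunes, so the provider is simply a monopolist selling the base model.

### 5.2. Compute Subsidies

A subsidy at rate $x\in(0,1]$ pays that fraction of the provider's compute costs. Its *return* $R(x)$ is the gain in consumer surplus divided by the public outlay. Following QML, we call it cost-effective if $R(x)>1$. Let
$$\varrho=\sqrt{CS/CS_\infty},$$
evaluated without the subsidy.

**Proposition 2 (Return on Compute Subsidies).**

*a. If all $c_{V,i}$ are equal, then $R(x)<\varrho$ for every $x$, and $R(x)\to\varrho$ as $x\to0$.*

*b. Otherwise, $\liminf_{x\to0}R(x)>\varrho$.*

*c. With identical firms, some subsidy is cost-effective if and only if*
$$c_F<\begin{cases}tB^2/4-2c_V,& c_V\le t\beta B/4,\\[2pt] \dfrac{2c_V}\beta\left(1-\dfrac{2c_V}{t\beta}\right),& c_V>t\beta B/4.\end{cases}$$

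The first line of part (c) gives QML's threshold, $\hat c=tB^2/4$. Parts (a) and (b) say more: they tie the return on a subsidy to the effect of a different policy.

### 5.3. Comparing Policies

**Proposition 3 (Exact Complementarity).** *Take any $n$ and any cost coefficients.*

*a. If $CS<CS_\infty$, raising $\theta_p$ to any level $\theta_p'$ with $1+\theta_p'\ge\varrho/(1-\varrho)$ raises consumer surplus.*

*b. If $CS>CS_\infty$, every sufficiently small subsidy is cost-effective, and all sufficiently strong price competition lowers consumer surplus.*

*c. If all $c_{V,i}$ are equal and $CS\le CS_\infty$, no subsidy is cost-effective. If they are not all equal, small subsidies are cost-effective at $CS=CS_\infty$ as well.*

Relative to the benchmark, fine-tuning raises output and double marginalization lowers it. When the first force dominates, fine-tuning is worth subsidizing. When the second dominates, margins are worth removing. Only the case of equal preprocessing costs with $CS=CS_\infty$ is left without a guarantee.

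The gap between $\hat c$ and $\tilde c$ thus comes from considering only marginal changes in $\theta_p$. For example, let $n=2$, $\theta_p=1$, $\theta_q=2$, $c_V=1.4$, and $c_F=0.2$. Then $\hat c\approx2.72<K=3<\tilde c\approx3.32$, so both policies fail QML's tests. Yet raising $\theta_p$ to $2$ lowers $D$ from $113/108$ to $799/768$ and benefits consumers.

The complementarity also survives multiple equilibria. Let $P$ be the $n\times n$ matrix with all entries $1/n$, and define
$$J=\operatorname{diag}(2c_{V,i})-\beta[P/M+\sigma(I-P)],\qquad u=\beta(A-p_I)/M-p_F.$$

**Corollary 1 (Complementarity without Stability).** *Replace Assumption 1 by the weaker condition that $V^\top JV>0$ for every nonzero $V\ge0$. The Stage 1 equilibria are then $V=\max\{u,0\}\,\xi$, where $\xi$ ranges over a nonempty set that is independent of prices and subsidies. Fix any such $\xi$ for which the provider's profit is bounded. If $CS<CS_\infty$, sufficiently strong price competition raises consumer surplus. If $CS>CS_\infty$, small subsidies are cost-effective.*

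## 6. Effect of Regulatory Policies on Profits

**Proposition 4 (Competition and Profits).** *Suppose firms are identical.*

*a. We have $CS=2\pi_M^2/(nA^2)$. Hence every policy considered above moves consumer surplus and provider profit in the same direction.*

*b. If $\theta_q<\theta_p/(2+\theta_p)$ and $c_F$ is sufficiently small, a marginal increase in $\theta_q$ benefits consumers, the provider, and both or all downstream firms.*

By part (a), the conditions that QML give separately for consumers and for the provider describe the same set of markets. QML also find that quality competition always hurts downstream firms. Part (b) shows that this need not hold once fine-tuning is free.

## 7. Effect of the Fine-Tuning Technology on Policy

We now consider identical firms with a general technology. Put $g(V)=Vf'(V)$ and $\Gamma(V)=VC_V'(V)+C_F(V)$. By Lemma 1, the provider in effect chooses sales $d$ and data $V$ per firm to maximize
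$$d\,[A+f(V)+\beta g(V)-Md]-\Gamma(V)\qquad\text{subject to}\quad d\ge d_0(V):=\frac{C_V'(V)}{\beta f'(V)}.\tag{7}$$
The constraint expresses $p_F\ge0$. The inference price is $p_I=A+f(V)-Md$, and $CS=nd^2/2$.

### 7.1. Diminishing Returns to Data

Model performance typically improves with data at a decreasing rate (Kaplan et al. 2020). Let $\rho(V)=-Vf''(V)/f'(V)$.

**Proposition 5 (Concave Learning Curves).** *Let $C_F=c_FV^2$ and $C_V=c_VV^2$.*

*a. If $\rho(V)$ is nondecreasing and $\rho(V)/V$ is nonincreasing, raising $\theta_q$ never lowers consumer surplus.*

*b. Let $f$ be any nonlinear learning curve. For every $n$, $\theta_q$, and $c_F$, there exist $\alpha$, $\theta_p$, and $c_V$ such that $CS>CS_\infty$, every increase in $\theta_p$ lowers $CS$, and no subsidy is cost-effective.*

Part (a) covers $f'(V)=(1+V/\ell)^{-k}$ and $f'(V)=e^{-V/\ell}$ for all $k,\ell>0$. Part (b) disproves the natural conjecture that Proposition 3 holds for general technologies. Linearity of $f$ is exactly what the complementarity requires.

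### 7.2. Reforms That Benefit Consumers under Every Technology

A *reform* is a continuously differentiable path $(\theta_p(\tau),\theta_q(\tau))$, $\tau\in[0,1]$, with nonzero velocity. Dots denote derivatives in $\tau$. Define
$$m=-\frac{\dot M}{M},\qquad b=-\frac{\dot\beta}{\beta},\qquad \Theta=\max\left\{1,\ \frac\beta B+\frac{B}{4Ms}\right\}.$$
Thus $m$ and $b$ are the rates at which the reform reduces double marginalization and the return to quality. By (3), $\Theta=1$ whenever $\beta\le1$, and in particular whenever $\theta_q\le\theta_p$. We call a reform *safe* if, at every $\tau$,
$$0\le\Theta b\le m.\tag{8}$$

**Proposition 6 (Characterization of Safe Reforms).**

*a. A safe reform strictly raises consumer surplus and provider profit, and weakly raises data volume, for every technology that satisfies Assumption 1 along the path. This holds whichever optimal prices the provider selects.*

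*b. If (8) fails at some point, there is a technology satisfying Assumption 1 at that point for which $CS$ has a strictly negative derivative there. It can be chosen with $f$ linear and $C_F$ quadratic.*

Part (a) requires neither convex compute costs nor a concave provider problem. The two inequalities in (8) exclude different dangers. If $\beta$ falls too fast, the provider scales back fine-tuning. If $\beta$ rises while fine-tuning is free, the provider may raise the inference price to restrain the demand for compute.

Quality competition alone has $b<0$, and price competition alone has $b>m$, so neither is safe. Safe directions nevertheless exist at every $(\theta_p,\theta_q)$. For $n=2$ and $\theta_p=\theta_q=1$, they are the directions with $\dot\theta_p>0$ and $71/90\le\dot\theta_q/\dot\theta_p\le106/90$.

When $\theta_p=\theta_q$, consumers compare products by quality-adjusted price. Making that comparison easier is a natural reform.

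**Corollary 2 (Quality-Adjusted Price Comparison).** *Let $\theta_p=\theta_q=\theta$. If $n\ge3$, raising $\theta$ is always safe. If $n=2$, it is safe exactly while $\theta^3\le6\theta^2+10\theta+4$, that is, up to $\theta\approx7.42$.*

## 8. Conclusion

### 8.1. Theoretical Contributions

We have replaced two separate cost thresholds with one exact comparison, valid for any number of unequal firms and for free fine-tuning. We have also shown that this comparison depends on linear learning, and we have characterized the reforms whose benefits do not depend on the technology. All results retain linear demand and a single provider, and Section 7 assumes identical firms. We do not resolve the cases outside these limits.

### 8.2. Policy Implications

Where the quadratic model is a good approximation, a regulator can choose between subsidies and price competition by asking whether consumers would gain from perfect price competition. Where the technology is unknown, price and quality transparency should be introduced together, in the proportions given by (8).

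## Appendix: Proofs

### Proof of Lemma 1

Firm $i$'s profit is strictly concave in $p_i$, with first-order condition $d_i=t(p_i-p_I)$. Substitute this into (1), using $p_i-\bar p_{-i}=\nu(p_i-\bar p)$ and its analogue for $q$. Separating means from deviations gives (4).

Operating profit is $d_i^2/t$, whose derivative in $q_i$ is $\beta d_i$. The vector $(\beta d_i)_i$ is the gradient of a quadratic in $q$ with Hessian $\beta[P/M+\sigma(I-P)]$, whose largest eigenvalue is $\beta s$. This quadratic minus the firms' total costs is a potential for Stage 1.

As a function of $q_i$, firm $i$'s cost has derivative $(p_F+C_{V,i}')/f'$ and second derivative at least $C_{V,i}''$. By Assumption 1, the potential is therefore strictly concave in $q$. It tends to $-\infty$ as $|V|\to\infty$, because $f(V)\le V$. Its unique maximizer is the unique equilibrium and is characterized by (5). ∎

### Proof of Lemma 2

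Firm $i$'s marginal profit in Stage 1 is $u-(JV)_i$, and $J$ is positive definite. If $u\le0$, then $V=0$. Since $\bar w=1$, we have $Jw=(h-\beta/M)\mathbf 1$, where $h\ge\min_i2c_{V,i}>\beta s$. Hence, if $u>0$, then $V=\bar Vw$ with $\bar V>0$, and
$$p_I=A+\bar V-M\bar d,\qquad p_F=\beta\bar d-h\bar V.$$

Outcomes with $\bar d\le0$ give no positive profit. The provider therefore chooses $\bar d>0$ and $z=\bar V/\bar d\in[0,\beta/h]$ to maximize
$$\pi_M/n=A\bar d-(M-Bz+Kz^2)\bar d^{\,2}.$$
The bracket is minimized at $z=r>0$, so $D<M$.

By (3), $r\le\beta/h<1/s\le M$ and $\beta r\le\beta B/(2h)<B/(2s)\le M$. Thus $Br<2M$. There are two cases.

- If $r=B/(2K)$, then $D=M-Br/2>0$ and $p_I=(M-\beta r)\bar d>0$.
- If $r=\beta/h$, then $D=M-r+\kappa r^2>0$. Here $p_I>0$ because profit is positive and $p_F=0$.

Optimizing over $\bar d$ and applying (2) and (4) gives the remaining formulas. ∎

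### Proof of Proposition 1

*Parts (a) and (b).* With identical firms, $CS=CS_\infty/D^2$. When fine-tuning is priced, $D=M-B^2/(4K)$. When it is free, $D=M-\beta/(2c_V)+c_F\beta^2/(4c_V^2)$. The corresponding values of $-\partial D/\partial\beta$ are $B/(2K)$ and $(c_V-\beta c_F)/(2c_V^2)$. The second minus the first equals
$$\frac{(c_V+c_F)[c_V-\beta(c_V+c_F)]}{2Kc_V^2},$$
which is nonnegative exactly when fine-tuning is free. So $-\partial D/\partial\beta$ is always the larger of the two values and is positive. This proves (b). Part (a) follows from $t^2\,dD/d\theta_p=-1-\gamma\,\partial D/\partial\beta$.

*Part (c).* Take $n=2$, $\theta_p=1$, $\theta_q=2$, and $c_{F,i}=6$. Then $M=3/2$, $\beta=4/3$, and $\sigma=s=2$. Let $2c_{V,1}=8/3+\epsilon$ and $2c_{V,2}=8/3+2\epsilon$. Raise $\theta_q$ until $\beta\sigma=8/3+\epsilon/2$, which preserves Assumption 1. The weights $w$ move from $(4/3,2/3)$ to $(3/2,1/2)$. As $\epsilon\to0$, the limits are as follows.

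| | $K$ | $r$ | $D$ | $\omega$ | $CS/CS_\infty$ |
|---|---|---|---|---|---|
| Before | $28/3$ | $1/8$ | $65/48$ | $4/27$ | $0.5465\ldots$ |
| After | $61/6$ | $7/61$ | $250/183$ | $1/3$ | $0.5381\ldots$ |

So $CS$ falls for every small $\epsilon>0$.

*Part (d).* The bound follows from (6) and $D<M$. As $\theta_p\to\infty$, we have $M\to1$ and $\beta\to0$, while $\sigma$ and $w$ stay bounded. Also $r\le\beta/\min_i2c_{V,i}\to0$ and $M-Br\le D<M$. Hence $D\to1$ and $CS\to CS_\infty$. ∎

### Proof of Proposition 2

The subsidy replaces $\kappa$ by $(1-x)\kappa$ and leaves $w$, $h$, and $\omega$ unchanged. Let $r_x$ and $D_x$ be the new values. They are continuous in $x$, and $r_x\ge r$. Since $D$ and $D_x$ are minima over the same interval, evaluating each objective at the other's minimizer gives
$$x\kappa r^2\le D-D_x\le x\kappa r_x^2.\tag{9}$$

The outlay is $nx\kappa r_x^2A^2/(4D_x^2)$. Put $\Omega=1+\omega r^2$. By (6), the gain in consumer surplus is at least
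$$CS_\infty\,\Omega\,\frac{(D-D_x)(D+D_x)}{D^2D_x^2},$$
with equality if $\omega=0$. The left inequality in (9) yields
$$R(x)\ge\Omega\,\frac{r^2}{r_x^2}\,\frac{D+D_x}{2D^2}\ \longrightarrow\ \frac\Omega D=\sqrt\Omega\,\varrho\qquad(x\to0).\tag{10}$$
If the $c_{V,i}$ differ, then $\Omega>1$, which proves (b). If they are equal, then $\omega=0$, and the right inequality in (9) gives $R(x)\le(D+D_x)/(2D^2)<1/D=\varrho$. With (10), this proves (a).

For (c), some subsidy is cost-effective exactly when $D<1$. This means that $K<B/z-1/(tz^2)$ for some $z\in(0,\beta/(2c_V)]$. The right side increases up to $z=2/(tB)$ and then decreases. Evaluating it at $\min\{2/(tB),\beta/(2c_V)\}$ gives the two cases. ∎

### Proof of Proposition 3

In part (a), the condition on $\theta_p'$ says that the new value $M'$ is at most $1/\varrho$. By Proposition 1(d), the new surplus exceeds $CS_\infty/M'^2\ge CS$. Parts (b) and (c) follow from Proposition 2(a)–(b) and the limit in Proposition 1(d). ∎

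### Proof of Corollary 1

The diagonal of $J$ is positive, so each payoff is concave in the firm's own data volume. The equilibria are thus the solutions of
$$V\ge0,\qquad JV\ge u\mathbf 1,\qquad V^\top(JV-u\mathbf 1)=0.$$
For $u\le0$, the only solution is $V=0$. For $u>0$, the solutions are $u\xi$, where $\xi$ solves the system with $u=1$. Such a $\xi$ exists, because $\mathbf 1^\top V-V^\top JV/2$ attains its maximum on $V\ge0$.

Set $w=\xi/\bar\xi$ and $h=1/\bar\xi+\beta/M$. Then $p_F=\beta\bar d-h\bar V$ whenever $\bar V>0$, so the provider's problem is that of Lemma 2. Bounded profit means $D>0$. Hence (6) and (10) hold for small $x$. Finally, $\beta s\to0$ as $\theta_p\to\infty$, so Assumption 1 eventually holds and Proposition 1(d) applies. ∎

### Proof of Proposition 4

Part (a) is (6) with $\omega=0$.

For (b), the condition on $\theta_q$ is equivalent to $\sigma<1/M$, and hence to $\beta M<2/t$. In particular $\beta<1$, so fine-tuning is free for small $c_F$. Then $r=\beta/(2c_V)$ and $D=M-r+c_Fr^2$, and each firm earns $A^2(1/t-c_Vr^2)/(4D^2)$. The derivative of this profit in $r$ has the sign of
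$$2/t-\beta M-c_Fr(4/t-\beta r),$$
which is positive for small $c_F$. Since $r$ increases with $\theta_q$, firms gain. Consumers and the provider gain by Proposition 1(b) and part (a). ∎

### Proof of Proposition 5

Let $v(z)$ solve $v/f'(v)=z$. This function is increasing, with $v(z)\le z$ and $zv'(z)=v/(1+\rho(v))$. The constraint in (7) is $V\le v(\beta d/(2c_V))$. The derivative of the objective in $V$ is
$$df'(V)\,[B-\beta\rho(V)]-2KV.\tag{11}$$

*Part (a).* Let $W(d,\beta)$ be the maximum of $d(f+\beta g)-KV^2$ over feasible $V$. Expression (11) changes sign once, so the maximizer is unique. It is the smaller of the root of (11) and the upper bound on $V$, and it is strictly increasing in $d$.

The constraint binds exactly when $\rho(v(\beta d/(2c_V)))\le B/\beta-K/c_V$. This holds on an initial, possibly empty, interval of values of $d$, and it implies $c_V>\beta c_F$. Differentiation gives
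$$\frac{\partial W}{\partial\beta}=\frac{2(c_V-\beta c_F)V^2}{\beta^2(1+\rho(V))}\ \text{ if it binds},\qquad \frac{\partial W}{\partial\beta}=dg(V)=\frac{2KV^2}{B-\beta\rho(V)}\ \text{ otherwise}.$$
The two expressions agree at the switch. By the hypotheses on $\rho$, each is strictly increasing in $V$, so $\partial W/\partial\beta$ is strictly increasing in $d$.

The provider maximizes $Ad-Md^2+W(d,\beta)$. Suppose $d$ is optimal at $\beta$ and $d'<d$ is optimal at $\beta'>\beta$. Adding the two optimality inequalities gives
$$W(d,\beta')-W(d,\beta)\le W(d',\beta')-W(d',\beta),$$
a contradiction.

*Part (b).* Define $E(z)=[zf(v(z))]'$ and $N(z)=[v(z)^2]'$. Both are continuously differentiable. We have $E'=2$ on the maximal interval $[0,z_0]$ on which $f$ is linear, where possibly $z_0=0$. We can therefore choose $0<z_1<z_2$ with $E'\ge1$ on $[0,z_2]$ and $\rho_1:=\rho(v(z_1))>0$.

For large $t$, put $\epsilon=t^{-1/2}$, $c_V=\beta/(2\epsilon)$, and $A=2z_1/\epsilon$. Assumption 1 holds because $s$ is bounded. Also $c_V\to0$, because $\beta=O(1/t)$.

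Consider any $t'\ge t$ and $x\in[0,1]$. Write $M'$, $\beta'$, $B'$ for the values at $t'$, and let $r'=\beta'/(2c_V)\le\epsilon$. All limits below are taken as $t\to\infty$, uniformly in $t'$ and $x$.

Feasibility gives $V\le r'd$. Profit maximized over $V$ therefore lies between $Ad-M'd^2$ and $Ad-(M'-B'r')d^2$. Hence every optimum has $d=(1+o(1))A/2$ and $\epsilon d<z_2$.

For $\epsilon d\le z_2$ and feasible $V$, we have $V\le r'df'(V)$, and $\rho(V)$ is bounded. So (11) is at least
$$df'(V)\,[B'-\beta'\rho(V)-2c_Fr'-2\beta']>0.$$
Thus $V=v(r'd)$, and the first-order condition in $d$ is
$$A-2M'd+E(r'd)-(1-x)c_Fr'N(r'd)=0.\tag{12}$$
The derivative of the left side in $d$ is $-2+o(1)$. The optimum is therefore unique and differentiable in $(t',x)$.

The derivative of the left side of (12) in $r'$ is $dE'+O(1)\ge d/2$. Moreover,
$$-\frac{\partial r'}{\partial t'}\ge\frac1{nc_V(t'+1)^2}\ge\frac1{4nc_Vt'^2}.$$
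The derivative of the left side in $t'$ is thus at most $(d/t'^2)[2-1/(8nc_V)]$, which is negative. So $d$ is strictly decreasing in $t'$. By the profit bounds above, $d\to A/2$ as $t'\to\infty$, which gives $CS>CS_\infty$.

At $t'=t$, we have $\epsilon d\to z_1$, and (12) gives $\partial d/\partial x=c_F\epsilon N(\epsilon d)/(2+o(1))$. Hence
$$\frac1n\frac{\partial CS}{\partial x}=d\,\frac{\partial d}{\partial x}\ \longrightarrow\ \frac{c_Fz_1N(z_1)}2=\frac{c_Fv(z_1)^2}{1+\rho_1}.$$
The outlay per firm is $xc_F[v(z_1)^2+o(1)]$. Therefore $R(x)\to1/(1+\rho_1)<1$ uniformly in $x$. ∎

### Proof of Proposition 6

Put $c=\inf C_V''$, $y=A+f+\beta g$, $a=B/(4Ms)$, and $\lambda=\beta/B$. By (3), $a\le1/2$.

For given $V$, the best sales level in (7) and the resulting profit are
$$d(V,\tau)=\max\left\{\frac y{2M},\,d_0\right\},\qquad \Psi(V,\tau)=\frac{y^2}{4M}-\Gamma-M\max\left\{d_0-\frac y{2M},\,0\right\}^2.$$
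Let $Y=2Md-A-f$. Then $Y\ge\beta g$, with equality if $d=y/(2M)$. The function $\Psi$ is continuously differentiable in $\tau$, with
$$\dot\Psi=mMd^2-bYd=(m-b)Md^2+b\,p_Id.\tag{13}$$

Feasibility implies $cV\le\beta d$, and profit is at most $Ad-Md^2+BdV-cV^2$. The proof of Lemma 2, with $h=c$ and $\kappa=0$, shows that this is at most $Ad-D_0d^2$, where $D_0>0$ is continuous in $\tau$. Hence all maximizers along the path lie in one compact set.

*Part (a).* Nonzero velocity and (8) imply $m>0$ and $m\ge b\ge0$. We first fix $\tau$, a maximizer $V_2$ of $\Psi$, and any $V_1<V_2$. Subscripts denote values at these two points, and $\Delta$ denotes the value at $V_2$ minus the value at $V_1$.

**Step 1: $d_1<d_2$.** If $d_1=d_0(V_1)$, this holds because $d_0$ is strictly increasing. Otherwise,
$$Md_1^2-\Gamma_1=\Psi_1\le\Psi_2\le Md_2^2-\Gamma_2,$$
and $\Gamma$ is strictly increasing.

**Step 2: $\dot\Psi_1<\dot\Psi_2$.** First suppose that the constraint binds at $V_2$, so that $p_F=0$ there. Then
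$$(p_Id)_2=\Psi_2+C_F(V_2)>\Psi_1+C_F(V_1)\ge(p_Id)_1.$$
The claim follows from Step 1 and the second form of (13).

Now suppose that the constraint is slack at $V_2$. Since $g'\le f'\le1$, the first-order condition in $V$ gives
$$Bd_2\ge d_2\,y'(V_2)=\Gamma'(V_2)\ge2cV_2>2\beta sV_2.$$
Hence $Y_2=\beta g_2\le\beta V_2<2Ma\,d_2$. This also shows that $p_I=Md_2-Y_2>0$. Next,
$$\Delta Y\le\beta\Delta g\le\beta\Delta f=\beta(2M\Delta d-\Delta Y),$$
so $\Delta Y\le2M\lambda\,\Delta d$. Therefore
$$\Delta(Yd)=Y_2\Delta d+d_1\Delta Y<2M(ad_2+\lambda d_1)\Delta d\le\Theta M\,\Delta(d^2).$$
If $\lambda\le1/2$, the last inequality follows from $a\le1/2$. If $\lambda>1/2$, it follows from
$$2(ad_2+\lambda d_1)=(a+\lambda)(d_1+d_2)-(\lambda-a)\Delta d.$$
The first form of (13), with (8) and $m>0$, now gives the claim.

**Step 3: data volume does not fall.** We use Danskin's (1967) theorem: if $\Psi$ and $\dot\Psi$ are continuous, the maximum of $\Psi$ over a compact set has a right derivative in $\tau$, equal to the largest value of $\dot\Psi$ among the maximizers.

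Let $V$ be optimal at $\tau=0$ and let $V'<V$. Define
$$Z(\tau)=\max_U\Psi(U,\tau)-\max_{U\le V'}\Psi(U,\tau)\ge0.$$
Every maximizer of the second problem is at most the largest maximizer of the first. By Step 2, the right derivative of $Z$ is nonnegative everywhere and positive at $\tau=0$. Since $Z$ is continuous, $Z(1)>0$, so $V'$ is not optimal at $\tau=1$. Thus every optimum $V''$ at $\tau=1$ satisfies $V''\ge V$.

**Step 4: surplus and profit rise.** Along the path, $M$ strictly falls, $\beta$ weakly falls, and $\beta/M$ weakly rises. At fixed $V$, therefore, $y/(2M)$ strictly rises and $d_0$ weakly rises. With Step 1,
$$d(V'',1)\ge d(V,1)\ge d(V,0).$$
Equality throughout would require that $V''=V>0$, that $\beta$ is unchanged, and that the constraint binds at both ends. Then $V$ would be a critical point of $d_0(A+f-Md_0)-C_F$ for two different values of $M$. This is impossible because $d_0d_0'>0$. So $CS$ strictly rises.

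Finally, by Step 2, the right derivative of maximal profit is at least $\dot\Psi(0,\tau)=mMd(0,\tau)^2>0$.

*Part (b).* Fix the point at which (8) fails. Take $f(V)=V$ and $C_F=c_FV^2$. Call a technology a *base* if it satisfies Assumption 1 and has two further properties:

- $\Psi$ has a unique maximizer $V^*>0$, near which $\Psi=\Psi(V^*)-k(V-V^*)^2$ with $k>0$.
- $d_0\ne y/(2M)$ at $V^*$.

**Step 5: the curvature of a base can be changed at will.** Given $L>0$, take a smooth positive function $\chi$ that equals $L$ near $0$ and $1$ outside $[-1,1]$. Near $V^*$, replace $\Psi$ by
$$\tilde\Psi(V)=\Psi(V^*)-k(V-V^*)^2\,\chi\big((V-V^*)/\epsilon\big).$$
This change is $O(\epsilon)$ in the $C^1$ norm, and $V^*$ remains the unique maximizer.

Near $V^*$, the value $\Psi(V)$ is a smooth function of $V$ and $C_V'(V)$. Its derivative in the second argument is $-V$ if the constraint is slack and $-Y/\beta$ if it binds. Both are nonzero. By the implicit function theorem, $\tilde\Psi$ is generated by a smooth marginal cost that is $C^1$-close to $C_V'$ and has the same value and slope at $V^*$. For small $\epsilon$, Assumption 1 still holds.

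Under this new technology, the maximizer moves continuously with $\tau$. Differentiating its first-order condition shows that equilibrium sales change at the rate
$$\partial_\tau d+\partial_Vd\cdot\frac{\partial_V\dot\Psi}{2kL}.$$
Here $\partial_\tau d$, $\partial_Vd>0$, and $\partial_V\dot\Psi$ keep their base values at $V^*$. Since $L$ is arbitrary, it suffices to find a base with $\partial_\tau d<0$ or $\partial_V\dot\Psi<0$.

**Step 6: the case $b<0$ or $m<b$.** Choose $\delta>s$ and let
$$C_V'(V)=\beta\left[\delta V+\frac{A}{2M}\,\eta(V/\epsilon_0)\right],$$
where $\eta$ is smooth and nondecreasing, $\eta(0)=0$, and $\eta=1$ on $[1,\infty)$. For $V\ge\epsilon_0$, inequality (3) gives $d=d_0=A/(2M)+\delta V>y/(2M)$, and
$$\Psi=\frac{A^2}{4M}+\frac{AV}{2M}-[\delta(M\delta-1)+c_F]V^2.$$
For $V\le\epsilon_0$, we have $\Psi\le(A+B\epsilon_0)^2/(4M)$. So this is a base for small $\epsilon_0$.

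At its optimum, $\partial_\tau d=bd$, which is negative if $b<0$. Since $p_Id=\Psi+C_F$ there, (13) also gives
$$\partial_V\dot\Psi=2(m-b)Md\,\delta+2bc_FV^*.$$
As $V^*$ stays bounded when $c_F\to0$, this is negative for small $c_F$ if $m<b$.

**Step 7: the case $0\le b\le m<\Theta b$.** Here $\Theta=a+\lambda>1$, so $\beta>1$. By Lemma 2, the quadratic model then has $p_F>0$. It is a base, with $k=KD/M$ and $V^*/d=B/(2K)$. From (13),
$$\partial_V\dot\Psi=Bd\left[m-b\left(\lambda+\frac{\beta B}{4MK}\right)\right].$$
As $c_F\downarrow0$ and $2c_V\downarrow\beta s$, the bracket tends to $m-\Theta b<0$. ∎

### Proof of Corollary 2

Take $\dot\theta=1$. On the diagonal,
$$\beta=\frac2{n(2+\theta)}+\frac{2(1+\nu\theta)}{\nu[2+(1+\nu)\theta]},\qquad -\dot\beta=\frac2n\left[\frac1{(2+\theta)^2}-\frac1{[2+(1+\nu)\theta]^2}\right]>0.$$
Thus $\beta$ decreases from $1$ to $2/(1+\nu)$, so $\Theta=1$ and $b>0$. Also $m=1/[(1+\theta)(2+\theta)]$.

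If $n\ge3$, then $n\beta>2n(n-1)/(2n-1)>2$, which gives $b<(2+\theta)^{-2}<m$. If $n=2$, then
$$b=\frac{4\theta(1+\theta)}{(2+\theta)(2+3\theta)(2+4\theta+\theta^2)},$$
and $b\le m$ reduces to the stated cubic inequality. ∎
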